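\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Orthogonal local models in residue characteristic $2$]{Flatness of orthogonal local models in residue characteristic $2$: the split, even case}
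\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin local models of Pappas and Rapoport for split $GO_{2n}$ were shown to be topologically flat by Smithling at Iwahori level, and later to be flat by Yang at every parahoric level. Both results exclude residue characteristic $2$. We settle this remaining case for all standard lattice chains. At Iwahori level the spin model is topologically flat for every $n$, but it is flat if and only if $n\le 5$; for every $n$, killing the $2$-power torsion in its universal version gives a flat model. For general chains we determine exactly when the spin model is topologically flat, when it is flat, and when the closure of its generic fiber is normal. In the non-normal cases, no closed condition defined independently of the base ring can give a flat model.
\end{abstract}
\maketitle

\section{Introduction}

The most direct way to obtain an integral model of a PEL Shimura variety with parahoric level is to extend its moduli problem over the $p$-adic integers. Whether the result is flat can be read off from the \emph{local model} of Rapoport and Zink \cite{RZ}, a closed subscheme of a product of Grassmannians. For even orthogonal groups this scheme, now called the naive local model, is in general not flat. Pappas and Rapoport proposed to repair it by imposing their \emph{spin condition}.

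\begin{conj*}[{\cite[Conj.~8.1]{PR09}}]
If the residue characteristic is not $2$, then the spin local model is flat.
\end{conj*}

For the split group $GO_{2n}$, the standard self-dual lattice chains are indexed by the nonempty subsets $I\subset\{0,\dots,n\}$. The spin model is $M_I^\spin=M_I^+\amalg M_I^-$, with one piece for each family of Lagrangians. Smithling \cite{Sm} proved that it is topologically flat in the Iwahori case $I=\{0,\dots,n\}$. Yang extended this to all $I$ \cite{Y1} and then proved flatness \cite{Y2}, and Yang, Zachos and Zhao treated non-split forms \cite{YZZ}. All of these papers exclude residue characteristic $2$, which \cite{Y2} sets aside as a substantially different and harder case.

The definition of $M_I^\pm$ makes sense over any base. In this paper we work over a complete discrete valuation ring $\OO$ of \emph{residue characteristic $2$}, and we decide which of the above statements survive. Call $I$ \emph{short} if it is one of $\{0\}$, $\{0,1\}$, $\{n\}$, $\{n-1,n\}$, or if $n=2$ and $I=\{1\}$. Let $N_I^\pm\subset M_I^\pm$ be the closed subscheme on which the subspaces are isotropic for the quadratic form, and not only for the bilinear form (see \S\ref{ss:models}).

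\begin{thmA}
The scheme $N_I^\pm$ is topologically flat for every $I$. The scheme $M_I^\pm$ is topologically flat if and only if $\{0,n\}\subset I$ or $I$ is short.
\end{thmA}

In particular, the main theorem of \cite{Sm} holds with no hypothesis on the residue characteristic. The conjecture does not.

\begin{thmB}
The spin model $M_I^\spin$ is flat if and only if either $I$ is short, or $\{0,n\}\subset I$ and one of the following holds:
\begin{enumerate}
\item $n\le 3$;
\item $n=4$ and $I$ contains $1$ or $3$;
\item $n=5$ and $I\smallsetminus\{0,5\}$ is $\{1,2\}$, $\{3,4\}$, $\{1,2,4\}$, $\{1,3,4\}$ or $\{1,2,3,4\}$.
\end{enumerate}
In particular, the Iwahori spin model is flat if and only if $n\le5$.
\end{thmB}

When $\{0,n\}\subset I$ we have $N_I^\pm=M_I^\pm$, so at Iwahori level the failure is not cured by passing to quadratic forms. One may ask whether some other closed condition cures it. All our schemes come from the polynomial ring $\ZZ[\pi]$. Let $\mathbf M_I^\pm$ be the closure of the generic fiber over $\ZZ[\pi]$, and let $M_I^{\pm,\loc}$ be the closure of the generic fiber over $\OO$.

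\begin{thmC}
The scheme $\mathbf M_I^\pm$ is obtained from the spin model over $\ZZ[\pi]$ by killing the $2$-power torsion, and the following are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Some $i\in I$ satisfies $i\le2$ or $i\ge n-2$.
\item $\mathbf M_I^\pm$ is flat over $\ZZ[\pi]$.
\item $M_I^{\pm,\loc}$ has reduced special fiber.
\item $M_I^{\pm,\loc}$ is normal.
\item $M_I^{\pm,\loc}$ satisfies Serre's condition $S_2$.
\end{enumerate}
In all cases the normalization of $M_I^{\pm,\loc}$ is the Pappas--Zhu local model of the spin cover, and the normalization map is a universal homeomorphism.
\end{thmC}

Thus under (i), and in particular at Iwahori level, the equations of Pappas and Rapoport define a flat model over every base once they are saturated at $2$. When (i) fails, no closed subscheme of the naive model over $\ZZ[\pi]$ with the right generic fiber is flat. We do not give a linear-algebraic formula for all the equations that saturation adds, and we do not treat non-split forms.

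The method of G\"ortz \cite{Go}, on which the results in odd characteristic rest, is to
\begin{enumerate}
\item embed the special fiber in an affine flag variety;
\item treat one lattice at a time by explicit computation; and
\item use Frobenius splitting to see that the resulting conditions together define a reduced scheme.
\end{enumerate}
In characteristic $2$ the last step must be carried out for the spin group, whose affine flag variety does not embed in the space of lattice chains. A point with values in an Artin ring $R$ acquires one lift to the spin group from each $i\in I$ for which step (2) succeeds, and two lifts differ by an element of $\mu_2\bigl(R((u))\bigr)$. Our main tool, Lemma \ref{st:tight}, controls this ambiguity by means of a half-spin representation. It proves the positive parts of Theorems B and C. The negative parts reduce to explicit examples with $n\le6$.

We mention the closest work that allows residue characteristic $2$. Louren\c co, Richarz, Viehmann and Wedhorn \cite{LRVW} prove topological flatness of Tannakian moduli problems for groups with simply connected derived group. Those functors live on the affine Grassmannian of the cover, and their scheme structure is not determined there. Haines, Louren\c co and Richarz \cite{HLR} discovered that Schubert varieties and local models can fail to be normal when $p$ divides the order of $\pi_1(G_{\mathrm{der}})$. They also obtain normality for minuscule cocharacters when the facet has a special vertex in its closure, which corresponds to the case of Theorem C(iv) in which $I$ meets $\{0,1,n-1,n\}$. Our non-normal example comes down to the exceptional behavior of $2\times2$ minors in characteristic $2$, a phenomenon known from the work of Bruns \cite{Br}.

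The paper is arranged as follows. In \S\ref{s:models} we define the models and relate different values of $n$. In \S\ref{s:cover} we study the spin cover. Topological flatness is treated in \S\ref{s:top}, and Theorem C in \S\ref{s:closure}. The two halves of Theorem B occupy \S\ref{s:flat} and \S\ref{s:nonflat}.

\subsection*{Notation}
Throughout, $n\ge2$, and $k$ is the residue field of $\OO$. We make $\OO$ a $\ZZ[\pi]$-algebra by sending $\pi$ to any nonzero element of the maximal ideal; the usual case is that of a uniformizer. Angle brackets around vectors denote their span. A \emph{Lagrangian} in a nondegenerate quadratic module is a direct summand of half the rank on which the quadratic form vanishes.

\section{Orthogonal local models}\label{s:models}

In this section the base is $\ZZ[\pi]$, or a discrete valuation ring over it, of any residue characteristic, in which $\pi\neq0$.

\subsection{Lattices}
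Let $V$ have basis $e_1,\dots,e_n,f_1,\dots,f_n$ and quadratic form $q(\sum x_ae_a+y_af_a)=\sum x_ay_a$, with associated bilinear form $(\,,)$. We call $\langle e_a,f_a\rangle$ \emph{plane $a$}. For $0\le i\le n$, the lattice $\Lambda_i$ is obtained from the standard one by dividing $e_1,\dots,e_i$ by $\pi$, and its dual $\Lambda_{-i}$ by multiplying $f_1,\dots,f_i$ by $\pi$. Put $\Lambda_{j+2n}=\pi^{-1}\Lambda_j$.

\emph{We keep the names $e_a$, $f_a$ for the rescaled basis of each $\Lambda_j$.} Thus $\Lambda_{i-1}\to\Lambda_i$ multiplies $e_i$ by $\pi$, the map $\Lambda_{-i}\to\Lambda_{1-i}$ multiplies $f_i$ by $\pi$, and the pairing of $\Lambda_j$ with $\Lambda_{-j}$ is the standard one. Let $A_i$ be the sum of the planes $a\le i$ and $B_i$ the sum of the others, with standard forms $q_A$ and $q_B$. Then $q$ restricts to $\pi q_A+q_B$ on $\Lambda_{-i}$, and $\pi q$ restricts to $q_A+\pi q_B$ on $\Lambda_i$.

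\subsection{The naive, spin and quadratic conditions}\label{ss:models}
An $R$-point of $M_I^\naive$ is a periodic family of rank $n$ direct summands $\F_j\subset\Lambda_j\otimes R$, for $j\in\pm I+2n\ZZ$, which is compatible with the transition maps and satisfies $\F_{-j}=\F_j^\perp$. It is determined by the $\F_i$ with $i\in I$.

For a set $E$ of $n$ basis vectors, let $e_E$ be their wedge product, let $E^\perp$ be the set of basis vectors orthogonal to $E$, and put $d_i(E)=\#(E\cap A_i)$. We call $E$ \emph{isotropic} if $E=E^\perp$. Its \emph{sign} is then $+$ or $-$ according as it contains an even or odd number of the $f_a$. This labels the two components $\OGr^\pm$ of the scheme of Lagrangians.

Over $\ZZ[\pi]$, let $W_j^\pm$ be the intersection of $\bigwedge^n\Lambda_j$ with the $\QQ(\pi)$-span of the Pl\"ucker vectors of $\OGr^\pm$. By \cite[\S7.1]{PR09} (see also \cite[\S\S2.3, 7.4]{Sm}), for $0\le i\le n$ the module $W_i^\pm$ has the basis
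\begin{equation}\label{disp:basis}
 e_E\quad(E\text{ isotropic of sign }\pm),\qquad
 e_E+\delta_E^\pm\,\pi^{\,i-d_i(E)}e_{E^\perp}\quad(E\ne E^\perp).
\end{equation}
Here $\delta^\pm_E\in\{1,-1\}$, and from each pair $\{E,E^\perp\}$ we take one $E$ with $d_i(E)\le i$. In particular $W_j^\pm$ is a direct summand. The \emph{spin condition at $j$} is
\[
 \textstyle\bigwedge^n\F_j\subset W_j^\pm\otimes R.
\]
By duality the conditions at $j$ and $-j$ are equivalent. Imposing them for all $j$ defines $M_I^\pm$. Over a discrete valuation ring in which $2\neq0$, this is the definition of \cite{PR09}.

The subscheme $N_I^\pm\subset M_I^\pm$ is defined by the \emph{quadratic conditions}
\[
 q|_{\F_{-i}}=0\quad\text{and}\quad(\pi q)|_{\F_i}=0\qquad(i\in I).
\]
The similitude $e_a\mapsto\pi f_{n+1-a}$, $f_a\mapsto e_{n+1-a}$ of $V$ identifies the models for $I$ with those for $n-I$, possibly exchanging signs. We refer to this as \emph{symmetry}.

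\begin{lem}\label{st:easy}
\hfill
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For $i\in\{0,n\}$ and $\F_i=\F_i^\perp$, the spin condition at $i$ says that $\F_i$ is a Lagrangian of sign $\pm$.
\item If $\pi=0$ in $R$, then $e_E\in W_i^\pm\otimes R$ whenever $d_i(E)<i$. Hence both spin conditions at $i$ hold if the $i\times i$ minors of the projection $\F_i\to A_i\otimes R$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is immediate from \eqref{disp:basis}. For (i), let $R$ be local and assume the spin condition. Degenerating the reduction of $\F_i$ along a generic cocharacter of the diagonal torus of $SO_{2n}$, we find an isotropic $E$ whose Pl\"ucker coordinate is a unit. It must have sign $\pm$. In the corresponding chart $\F_i$ is the graph of a matrix $Z$ with $Z+Z^t=0$. Up to units, the diagonal entries of $Z$ are Pl\"ucker coordinates of isotropic sets of the opposite sign, so they vanish. The converse holds because $\OGr^\pm$ is flat over $\ZZ$.
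\end{proof}

It follows that $M_I^\pm$ becomes $\OGr^\pm$ after inverting $\pi$, and that
\[
 M_I^{\pm,\loc}\subset N_I^\pm\subset M_I^\pm.
\]
If $0\in I$, then the conditions $q|_{\F_{-i}}=0$ hold on $M_I^\pm$, since $\F_{-i}$ maps to $\F_0$. Likewise the other quadratic conditions hold if $n\in I$. So $N_I^\pm=M_I^\pm$ when $\{0,n\}\subset I$.

\subsection{Deleting a plane}
Fix a plane $a$, and write $\{v,v^*\}=\{e_a,f_a\}$ and $\Lambda_j=\Lambda_j'\oplus\langle v,v^*\rangle$. The $\Lambda'_j$ form the standard chain in rank $2n-2$ for the set
\[
 I'=\{\,i\in I\mid i<a\,\}\cup\{\,i-1\mid i\in I,\ i\ge a\,\}.
\]
Let $M$ be any one of $M_I^\pm$, $N_I^\pm$, $M_I^{\pm,\loc}$, $\mathbf M_I^\pm$. Let $M'$ be the corresponding scheme for $I'$, with the same sign if $v=e_a$ and the opposite sign if $v=f_a$. Let $U_v\subset M$ be the open subscheme where the $v$-coordinate is surjective on every $\F_j$.

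\begin{lem}\label{st:retract}
The map $\iota_v\colon M'\to U_v$, $\F'\mapsto\F'\oplus\langle v\rangle$, has a left inverse $r_v$, compatible with the inclusions between the various $M$. Consequently flatness, topological flatness and normality pass from $M$ to $M'$.
\end{lem}

\begin{proof}
Let $K_j\subset\F_j$ be the kernel of the $v$-coordinate, and let $\F'_j$ be its projection to $\Lambda'_j\otimes R$. Locally $\F_{-j}$ contains a vector with $v$-coordinate $1$. Orthogonality to this vector expresses the $v^*$-coordinate on $K_j$ linearly in the $\Lambda_j'$-component. So $\F'_j$ is a direct summand of rank $n-1$, and $r_v(\F)=\F'$ inherits the naive and quadratic conditions.

The component of $\bigwedge^n\F_j$ in $v\wedge\bigwedge^{n-1}\Lambda'_j$ is $v\wedge\bigwedge^{n-1}\F'_j$. By \eqref{disp:basis}, the corresponding component of $W_j^\pm$ is $v\wedge W'_j$, where $W_j'$ is the spin module for $M'$, and it is contained in $W_j^\pm$. So $r_v$ and $\iota_v$ respect the spin conditions. They respect generic fibers, hence also their closures. Finally, each local ring of $M'$ is a retract of a local ring of $M$, which gives the last assertion.
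\end{proof}

There is a partial converse.

\begin{lem}\label{st:up}
Let $i=\max I$ and $n>2i$. If $N_I^+$ and $N_I^-$ are flat for $n-1$, then they are flat for $n$. If $0\in I$, the same is true for $M_I^\pm$.
\end{lem}

\begin{proof}
Let $\F$ be a point over a local ring $R$. As $n>\operatorname{rank}A_i$, the $v$-coordinate is surjective on $\F_{-i}$ for some basis vector $v$ in a plane $a>i$. Since $q|_{\F_{-i}}=0$, the module $\F_{-i}$ contains a vector $v+x-q(x)v^*$ with $x\in\Lambda'_{-i}\otimes R$. Consider the Eichler transformation
\[
 v\mapsto v+x-q(x)v^*,\qquad v^*\mapsto v^*,\qquad y\mapsto y-(x,y)v^*\quad(y\in\Lambda'_j,\ |j|\le i).
\]
It is an automorphism of the chain. For universal $x$ it lies generically in $SO(V)$, so it preserves all the models. After applying its inverse we have $v\in\F_j$, and hence $\F_j\subset v^\perp$, for all $|j|\le i$. Then $\F=\iota_v(\F')$. By hypothesis $\F'$ lies in the closure of the generic fiber, and therefore so does $\F$.
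\end{proof}

\section{The spin cover}\label{s:cover}

We now fix the sign $\pm$ and often omit it.

\subsection{Affine flag varieties}
Let $\mu$ be the cocharacter of $GO_{2n}$ with weight $0$ on an isotropic set of the given sign and weight $1$ on its complement. Put $G=\mathrm{Spin}_{2n}\rtimes_\mu\mathbb G_m$. Then $G\to GO_{2n}^\circ$ is a central isogeny with kernel $\mu_2$, and $\mu$ lifts to $G$.

Let $\lambda_j$ be the $\bar k[[u]]$-lattice obtained from $\Lambda_j$ by putting $\pi=u$. A point $\F$ of the geometric special fiber of $M^\naive_I$ amounts to a chain of lattices $u\lambda_j\subset L_j\subset\lambda_j$, by $\F_j=L_j/u\lambda_j$.

Identify the standard apartment with $\mathbb R^n$, and put $\ba_i=(\frac12,\dots,\frac12,0,\dots,0)$, with $i$ nonzero entries. Let $P_i$ be the parahoric subgroup of the loop group $LG$ attached to $\ba_i$, and $P_I=\bigcap_{i\in I}P_i$. Since $G_{\mathrm{der}}$ is simply connected, $P_I(\bar k)$ is the full stabilizer of the lattices $\lambda_{\pm i}$, $i\in I$. The \emph{admissible locus} $\A_I\subset LG/P_I$ is the reduced closure of the union of the $P_I$-orbits of the points $u^{\mu'}$, for $\mu'$ a Weyl conjugate of $\mu$. Its Iwahori orbits are those of the $\mu$-admissible elements of the Iwahori--Weyl group. Every nonempty closed $P_I$-stable subset of $\A_I$ contains the admissible element $\tau$ of length $0$.

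Schubert varieties for $G$ are compatibly Frobenius split \cite{Fa}, \cite[Thm.~8.4]{PR08}. Hence
\begin{equation}\label{disp:split}
 \text{\emph{the intersection in $LG/P_I$ of the preimages of the $\A_{\{i\}}$, $i\in I$, is reduced.}}
\end{equation}

\subsection{The Pappas--Zhu model}
Pappas and Zhu \cite{PZ} extend $P_I$ to a smooth group scheme over $\ZZ_2[u]$. Its affine Grassmannian is ind-projective over $\ZZ_2[\pi]$ and maps to the space of lattice chains. Let $\widetilde M_I$ be the closure, in the base change of this Grassmannian to $\OO$, of the Schubert variety $\OGr^\pm$ of $\mu$ in the generic fiber. We obtain a proper surjection
\[
 \phi\colon\widetilde M_I\to M_I^\loc
\]
which is an isomorphism on generic fibers. On the special fiber it is $g\mapsto(g\lambda_j)_j$. The group scheme also acts on $M_I$, $N_I$ and $M_I^\loc$, so that $P_I$ acts on their geometric special fibers.

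\begin{prop}\label{st:PZ}
The geometric special fiber of $\widetilde M_I$ is $\A_I$. The map $\phi$ is the normalization, and it is a universal homeomorphism.
\end{prop}

\begin{proof}
For $(\OO,\pi)=(\ZZ_2,2)$ the first assertion is \cite[Thms.~9.1, 9.3]{PZ}, which apply because $\pi_1(G_{\mathrm{der}})=1$. So $\A_I$ has the same Hilbert polynomial as $\OGr^\pm$. For general $(\OO,\pi)$, the special fiber is $P_I$-stable and contains the points $u^{\mu'}$, so it contains $\A_I$. By flatness it has the same Hilbert polynomial, so it equals $\A_I$. Thus $\widetilde M_I$ is flat with smooth generic fiber and reduced special fiber, hence normal. The description of $P_I(\bar k)$ as a stabilizer shows that $\phi$ is injective on geometric points, and the rest follows.
\end{proof}

\subsection{The ambiguity in a lift}
In the rest of this section $(R,\mm)$ is a finite local $\bar k$-algebra. Recall that every unit of $R((u))$ congruent to $1$ modulo $\mm$ is uniquely the product of a unit of $R[[u]]$ and an element of $1+u^{-1}\mm[u^{-1}]$. Put
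\[
 Z(R)=\{\,\zeta\in1+u^{-1}\mm[u^{-1}]\mid\zeta^2=1\,\}\subset\mu_2\bigl(R((u))\bigr)\subset LG(R).
\]

\begin{lem}\label{st:zeta}
Let $h\in LG(R)$ be congruent to $1$ modulo $\mm$ and stabilize $\lambda_{\pm i}\otimes R$ for all $i\in I$. Then $h\in Z(R)P_I(R)$.
\end{lem}

\begin{proof}
Write $h=h^-th^+$ in the big cell of $G$. The image of this factorization in $GL_{2n}$ is the Gauss decomposition, which exists over $R[[u]]$ in the basis of each $\lambda_{\pm i}$. By uniqueness, all three factors stabilize these lattices.

Write $h^+$ or $h^-$ as a product of root elements, in order of increasing absolute height. Up to sign, the parameter of the first factor is a matrix entry of the product, so this factor lies in $P_I(R)$. Removing it and continuing, we get $h^\pm\in P_I(R)$.

Finally, write $t=\zeta t'$, with $t'$ defined over $R[[u]]$ and the coordinates of $\zeta$ in $1+u^{-1}\mm[u^{-1}]$. The image of $\zeta$ in $GL_{2n}$ is integral, hence trivial. So $\zeta\in Z(R)$.
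\end{proof}

\subsection{Tight weights}
For an admissible element $w$, put $\nu_i(w)=w(\ba_i)-\ba_i$. We normalize the action on the apartment so that $\nu_i(w)$ is half the weight of the line $\bigwedge^n(w\lambda_i/u\lambda_i)$. The elements $u^{\mu'}$ act as the translations by the vectors in $\{\pm\frac12\}^n$ whose number of negative entries has one fixed parity.

The element $\tau$ preserves the base alcove and exchanges the two ends of the affine Dynkin diagram. Hence
\begin{equation}\label{disp:tau}
\begin{gathered}
 \nu_i(\tau)=\ba_{n-i}-\ba_i\quad(0<i<n),\\
 \nu_0(\tau)=(\tfrac12,\dots,\tfrac12,*),\qquad
 \nu_n(\tau)=(*,-\tfrac12,\dots,-\tfrac12),
\end{gathered}
\end{equation}
where each entry $*=\pm\frac12$ is determined by that fixed parity.

Let $S$ be the half-spin representation whose weights $\sigma\in\{\pm\frac12\}^n$ have the \emph{other} parity. Extend it to $G$, and choose weight vectors $s_\sigma$. The subgroup $\mu_2$ acts on $S$ by the tautological character. We say that a weight $\sigma$ of $S$ is \emph{$i$-tight at $w$} if
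\[
 \sigma\cdot\nu_i(w)>\frac n4-\frac32.
\]
Fix a representative of $w$ in the normalizer of the torus. For $g\in LG(R)$ congruent to $w$ modulo $\mm$, let $\Delta_\sigma(g)\in R((u))$ be the coefficient of $s_\sigma$ in $gw^{-1}s_\sigma$. Then $\Delta_\sigma(g\zeta)=\zeta\Delta_\sigma(g)$ for $\zeta\in Z(R)$.

\begin{lem}\label{st:tight}
If $g$ defines an $R$-point of $\A_{\{i\}}$ and $\sigma$ is $i$-tight at $w$, then $\Delta_\sigma(g)\in R[[u]]^\times$.
\end{lem}

\begin{proof}
Give $u^ms_\sigma$ the degree $m+\sigma\cdot\ba_i$. The group $P_i$ does not lower degrees. There is a constant $c$, coming from the center of $G$, with the following property: if an admissible element $w'$ sends a monomial to one of weight $\sigma$, then it raises its degree by $c-\sigma\cdot\nu_i(w')$.

By parity, $\sigma\cdot\nu_i(u^{\mu'})\le\frac n4-\frac12$ for every weight $\sigma$ of $S$. So the elements of the double cosets $P_iu^{\mu'}P_i$ raise degrees by at least $c-\frac n4+\frac12$. This is a closed condition, so it holds on the whole preimage of the reduced scheme $\A_{\{i\}}$, and in particular for $g$. It follows that $\Delta_\sigma(g)$ has order at least $\sigma\cdot\nu_i(w)-\frac n4+\frac12>-1$. It therefore lies in $R[[u]]$, and it is congruent to $1$ modulo $\mm$.
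\end{proof}

\section{Topological flatness}\label{s:top}

We use the following results of Yang. Over $(\ZZ_p,p)$ with $p$ odd, the scheme $M_I^\pm$ is topologically flat \cite[Thm.~1.3]{Y1}, and indeed flat \cite[Thm.~1.5]{Y2}. In the Iwahori case the first statement is Smithling's theorem. Yang assumes $n\ge4$, and the cases $n<4$ follow by Lemma \ref{st:retract}.

\subsection{The quadratic model}

\begin{prop}\label{st:top}
The map $\A_I(\bar k)\to N_I^\pm(\bar k)$ is surjective. Hence $N_I^\pm$ is topologically flat.
\end{prop}

\begin{proof}
Let $(L_j)$ be the lattice chain of a point of $N^\pm_I(\bar k)$. For $j\in I$, the lattice $L_{-j}$ is $u$ times the dual of $L_j$. The quadratic conditions say that $q$ is integral on $L_j$ and divisible by $u$ on $L_{-j}$.

Let $i=\min I$. Then $q\bmod u$ is a nondegenerate quadratic form on the $2i$-dimensional space $L_i/L_{-i}$. Choose a Lagrangian in it, with preimage $L_0$. The lattice $L_0$ is unimodular for $u^{-1}q$, hence split by Hensel's lemma. The subspaces $uL_j/uL_0$, $j\in I$, form a totally isotropic flag in $L_0/uL_0$. By Witt's theorem and the smoothness of the orthogonal group, $L_j=g\lambda_j$ for all $j$ and some similitude $g$. By the Bruhat decomposition, an element of the Iwahori subgroup then moves our point to a \emph{coordinate point}, meaning one at which every $\F_j$ is spanned by basis vectors.

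At a coordinate point the quadratic conditions follow from the naive ones. By \eqref{disp:basis}, the set of coordinate points satisfying the naive and spin conditions with $\pi=0$ does not depend on the characteristic. Nor does the set of chains $w\lambda_\bullet$ with $w$ admissible. In odd characteristic the two sets agree, by topological flatness and \cite[Thm.~9.3]{PZ}. So they agree in characteristic $2$.
\end{proof}

The locus where the closed immersion $M_I^{\pm,\loc}\subset N_I^\pm$ fails to be an isomorphism is closed, $P_I$-stable and contained in the special fiber. We conclude that
\begin{equation}\label{disp:worst}
 \text{\emph{$N_I^\pm$ is flat as soon as it is flat at $\tau$.}}
\end{equation}

\subsection{Proof of Theorem A}
If $\{0,n\}\subset I$, then $M_I^\pm=N_I^\pm$ and Proposition \ref{st:top} applies. For short $I$ we shall prove flatness in Proposition \ref{st:short}.

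In every other case we may assume, by symmetry, that $2\le\max I\le n-1$. Deleting all planes except $1$, $2$ and $n$, we reduce to $n=3$ and $2\in I\subset\{0,1,2\}$. Over $k$, put
\[
 \F_0=\langle e_1,e_2,v\rangle,\qquad\F_1=\langle e_2,e_3,f_3\rangle,\qquad\F_2=\langle e_1+f_1,e_3,f_3\rangle,
\]
with $v=e_3$ or $f_3$ according to the sign. In characteristic $2$ we have $\F_2^\perp=\langle e_1+f_1,e_2,f_2\rangle$, so the naive conditions hold. The spin conditions hold by Lemma \ref{st:easy}. But $q_A(e_1+f_1)=1$, so this point does not lie in $N_I^\pm$. \qed

\begin{rk}
In residue characteristic $2$ there are self-dual chains that are not standard, and for them topological flatness can fail even when the chain is complete. Give $\QQ_2^4$ an orthogonal basis $x_1,y_1,x_2,y_2$ with self-pairings $1,-1,\frac12,-\frac12$. Put
\[
 \Lambda_0=\langle x_1,y_1,x_2\pm y_2\rangle,\quad
 \Lambda_1=\langle x_1,y_1,x_2,y_2\rangle,\quad
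 \Lambda_2=\langle\tfrac12(x_1\pm y_1),x_2,y_2\rangle.
\]
The self-orthogonal planes in $\Lambda_0\otimes\bar k$ are the $\langle x_1+y_1,v\rangle$ with $v$ in the second block. They form a projective line, so each is a limit of Lagrangians of either sign. The same holds for the planes $\langle v',x_2+y_2\rangle$ in $\Lambda_2\otimes\bar k$. Any two such planes are linked by $\F_1=\langle x_1+y_1,x_2+y_2\rangle$, which is the reduction of the Lagrangians $\langle x_1+y_1,x_2\pm y_2\rangle$. So the spin model has a $2$-dimensional special fiber and a $1$-dimensional generic fiber.
\end{rk}

\section{The closure of the generic fiber}\label{s:closure}

In this section we prove Theorem C. For its first assertion, consider $M_I^\pm$ over $\ZZ[\frac12,\pi]$. By Yang's flatness theorem, the fiber at each point $(p,\pi)$ has the Hilbert polynomial of $\OGr^\pm$. So do the fibers where $\pi\ne0$, and by semicontinuity so does the remaining fiber. Hence $M_I^\pm$ is flat over $\ZZ[\frac12,\pi]$, and the ideal of $\mathbf M_I^\pm$ is the $2$-power torsion.

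\subsection{The normal cases}\label{ss:normal}
Suppose that for some $i\in I$ there is an $i$-tight weight $\sigma$ at the admissible element $w$. Then $\phi$ is unramified at $w$. Indeed, by Lemma \ref{st:zeta}, a tangent vector to $\A_I$ that is killed by $\phi$ is represented by $w\zeta$ with $\zeta\in Z(\bar k[\epsilon]/\epsilon^2)$. By Lemma \ref{st:tight}, $\zeta=\Delta_\sigma(w\zeta)$ has no pole, so $\zeta=1$.

Tight weights exist at each $u^{\mu'}$. Since $\phi$ is a birational universal homeomorphism, it is therefore always an isomorphism near the generic points of the special fiber. So $M_I^\loc$ satisfies $R_1$, and (iv) is equivalent to (v).

Now assume (i), and let $i\in I$ satisfy $\min(i,n-i)\le2$. By \eqref{disp:tau}, $\nu_i(\tau)$ has at most four zero entries. If it has a zero entry, some weight $\sigma$ of $S$ agrees with it in all nonzero entries, and then $\sigma\cdot\nu_i(\tau)\ge\frac n4-1$. If it has none, some $\sigma$ has $\sigma\cdot\nu_i(\tau)=\frac n4-\frac12$. So $\phi$ is unramified at $\tau$, and by equivariance everywhere. Hence $\phi$ is a closed immersion, and
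\begin{equation}\label{disp:iso}
 \phi\colon\widetilde M_I\xrightarrow{\sim}M_I^\loc.
\end{equation}
This proves (iii) and (iv).

For (ii), the family $\OGr^\pm$ over $\ZZ[\pi^{\pm1}]$ is a section of the Hilbert scheme of the product of Grassmannians. Let $\Gamma$ be the closure of this section over $\ZZ[\pi]$. Each point of $\Gamma$ above $(2,\pi)$ is the special fiber of $M_I^\loc$ for some $(\OO,\pi)$. By \eqref{disp:iso} and Proposition \ref{st:PZ}, this is always the same subscheme $\phi(\A_I)$. So $\Gamma\to\operatorname{Spec}\ZZ[\pi]$ is finite near $(2,\pi)$, and hence an isomorphism there by Zariski's main theorem. Thus $\mathbf M_I$ is flat near $(2,\pi)$, and we have already seen that it is flat elsewhere.

\subsection{The non-normal cases}
Suppose that (i) fails. Since (iii) implies (iv), it is enough to show that (ii) and (iv) fail. Deleting all but the first three and the last three planes, we reduce to $n=6$ and $I=\{3\}$.

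Consider the chart where $\F_3$ is the graph of a map $X\colon B_3\to A_3$. Identify both $(B_3,-q_B)$ and $(A_3,q_A)$ with $\bigwedge^2\ZZ^4$, equipped with the Pl\"ucker form. When $\pi$ is invertible, $\F_3$ is Lagrangian exactly when $X$ is a similitude with multiplier $\pi$. We choose the identifications so that our sign corresponds to $GO_6^\circ=GL_4/\mu_2$. Let $g$ be a generic $4\times4$ matrix. The chart of $\mathbf M_I$ then has coordinate ring
\[
 C=\ZZ[\textstyle\bigwedge^2g]\subset\ZZ[g],\qquad\pi=\det g.
\]
The coordinate ring of the chart of $M_I^\loc$ is the image $C_\OO$ of $C\otimes_\ZZ\OO$ in $\OO[g]/(\det g-\pi)$.

Write $g=\left(\begin{smallmatrix}g_{11}&b\\c&D\end{smallmatrix}\right)$ with $D$ of size $3$, and put $\psi=g_{11}\det D$. As $\psi$ has even degree, it is a function on $GL_4/\mu_2$, so $\psi\in C[1/\pi]$. The entries of $g_{11}D-cb$ and of $\adj D$ are $2\times2$ minors of $g$. The product of these two matrices is $\psi\cdot1-cb\adj D$, which has $\psi$ as an eigenvalue and has trace $2\psi+\det g$. Hence $\psi$ is integral over $C$, and $2\psi\in C$.

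Let $\theta\colon k[g]\to k$ be the sum of the coefficients of the four monomials $\prod_ag_{a,\gamma(a)}$, where $\gamma$ runs through the Klein four-group in $S_4$. The number of such $\gamma$ carrying a given pair to a given pair is $0$ or $2$. So $\theta$ kills every product of two $2\times2$ minors. For reasons of degree it then kills every polynomial in these minors, and it also kills every multiple of $\det g$. On the other hand $\theta(\psi)=1$, since only the identity fixes $1$.

Therefore the image of $\psi$ does not lie in $C_\OO$, and $C_\OO$ is not normal. Likewise $\psi\notin C$. The class of $2\psi$ in $C/2C$ is thus nonzero, and it is killed by a power of $\pi$. So $C$ is not flat over $\ZZ[\pi]$. This completes the proof of Theorem C. \qed

\section{The flat cases}\label{s:flat}

\subsection{Chains near one end}

\begin{prop}\label{st:short}
The scheme $N_I^\pm$ is flat for $I=\{0\}$, $\{0,1\}$ and $\{0,1,2\}$. The scheme $M_I^\pm$ is flat for short $I$.
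\end{prop}

\begin{proof}
By Lemmas \ref{st:retract} and \ref{st:up}, the first assertion reduces to $n=4$ and $I=\{0,1,2\}$. By \eqref{disp:worst}, it suffices to show that a point $\F$ over a local ring, specializing to $\tau$, lies in $M^\loc_I$.

Write $A=A_2$ and $B=B_2$. Since $\nu_2(\tau)=0$, the module $\F_2$ is the graph of a map $X\colon B\to A$. Then $\F_{-2}$ is the graph of $-X^{\mathrm{ad}}\colon A\to B$, where $X^{\mathrm{ad}}$ is the adjoint, and
\begin{equation}\label{disp:sim}
 q_A\circ X=-\pi q_B,\qquad q_B\circ X^{\mathrm{ad}}=-\pi q_A.
\end{equation}
Put $(c_1,c_2,c_3,c_4)=(f_2,-f_1,e_1,e_2)$. In this basis $q_A=z_1z_4-z_2z_3$, and $\Lambda_{m-3}\to\Lambda_{m-2}$ multiplies $c_m$ by $\pi$.

For $0\le m\le4$, let $K_m\subset\F_{m-2}$ be the common kernel of the coordinates $c_{m+1},\dots,c_4$. Then $\F_{m-2}$ is the direct sum of $K_m$ and the span of the vectors $c_l-X^{\mathrm{ad}}c_l$, $l>m$. The map to $\F_2$ does not change $K_m$. So $K_m$ is the graph of $X$ on a rank $m$ summand $D_m\subset B$, and $XD_m\subset\langle c_1,\dots,c_m\rangle$. The $D_m$ form a flag. Duality gives $D_3=D_1^\perp$, and $q|_{\F_0}=0$ gives $q_B|_{D_2}=0$.

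After acting by $SO(B)$, we may therefore assume that $D_m=\langle b_1,\dots,b_m\rangle$, where the $b_l$ are standard basis vectors up to sign and $q_B=z_1z_4-z_2z_3$. Then $X=(x_{lm})$ is upper triangular, and it determines $\F$.

The isotropic set $\{c_3,c_4,b_1,b_2\}$ has unit Pl\"ucker coordinate on $\F_0$, so it has the given sign. The sets
\[
 \{c_2,c_4,b_1,b_2\},\qquad\{c_1,c_3,b_1,b_2\},\qquad\{c_1,c_2,b_1,b_3\}
\]
have the opposite sign. Apply the spin condition at $1$ to the first, and the spin condition at $2$ to the other two. This gives
\[
 x_{23}=0,\qquad x_{13}x_{34}=x_{14}x_{33},\qquad x_{12}x_{24}=x_{14}x_{22}.
\]
Given $x_{23}=0$, the last two equations together with \eqref{disp:sim} say exactly that $x_{11}x_{44}=-\pi$ and that all nine $2\times2$ minors of
\[
 \begin{pmatrix}x_{11}&x_{12}&x_{22}\\x_{13}&x_{14}&x_{24}\\x_{33}&x_{34}&x_{44}\end{pmatrix}
\]
vanish. The scheme of $3\times3$ matrices of rank at most $1$ is flat over $\ZZ$ with integral fibers, and $x_{11}x_{44}$ is nonzero on each fiber. So these equations define a flat $\OO$-scheme. On its generic fiber, the formulas for $\F$ define a Lagrangian of the given sign. Hence $\F$ lies in $M_I^\loc$.

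For the second assertion, the case $I=\{0\}$ is Lemma \ref{st:easy}. If $n=2$, then by \eqref{disp:basis} the spin condition at $1$ cuts out a conic $xy=\pm\pi z^2$ in the Pl\"ucker quadric. This conic is flat, so it equals $M^\pm_{\{1\}}$, and the quadratic conditions hold on it. Thus $M^\pm_{\{0,1\}}=N^\pm_{\{0,1\}}$ is flat for $n=2$. By Lemma \ref{st:up}, $M^\pm_{\{0,1\}}$ is then flat for all $n$. The other short sets follow by symmetry.
\end{proof}

\subsection{Matching the lifts from the two ends}
We now prove flatness in cases (1)--(3) of Theorem B. Up to symmetry, the sets in (2) arise from $\{0,1,2,5\}$ by deleting plane $1$ or $5$, and from $\{0,1,2,4,5\}$ by deleting plane $1$ or $3$. The sets in (1) arise from those in (2) by further deletions. So by Lemma \ref{st:retract} and symmetry we may assume that $n=5$, that $\{0,1,2\}\subset I$, and that $I\cap\{3,4,5\}$ is $\{5\}$, $\{4,5\}$ or $\{3,4,5\}$. Here $M_I=N_I$.

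Let $\F\in M_I(R)$ be a point over a finite local $\bar k$-algebra which reduces to $\tau$, and let $(L_j)$ be its lattice chain. We claim that $\F\in M_I^\loc(R)$. Granting this, $M_I$ and the flat scheme $M_I^\loc$ have the same special fiber at $\tau$. They then agree at $\tau$ by Nakayama's lemma, and \eqref{disp:worst} finishes the proof.

Apply Proposition \ref{st:short} to $\{0,1,2\}$ and, by symmetry, to $I\cap\{3,4,5\}$. It shows that $\F_i\in M^\loc_{\{i\}}(R)$ for each $i\in I$. By \eqref{disp:iso}, $\F_i$ lifts to a point of $\A_{\{i\}}(R)$, which we represent by an element $g_i\in LG(R)$ congruent to $\tau$.

The modules $uL_j/uL_0$, $j\in I$, form a totally isotropic flag in $L_0/uL_0$, and the orbit map from $G$ to the variety of such flags is smooth. So we may choose the representative $g=g_0$ in such a way that $g\lambda_j=L_j$ for all $j$. By Lemma \ref{st:zeta} we may then take $g_i=g\zeta_i$, with $\zeta_i\in Z(R)$ and $\zeta_0=1$.

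Suppose that $\sigma$ is both $i$-tight and $j$-tight at $\tau$. By Lemma \ref{st:tight}, $\zeta_i\Delta_\sigma(g)$ and $\zeta_j\Delta_\sigma(g)$ are both units of $R[[u]]$, so $\zeta_i=\zeta_j$. For $n=5$, tightness means $\sigma\cdot\nu_i>-\frac14$, and by \eqref{disp:tau},
\[
 \nu_1=-\nu_4=(0,\tfrac12,\tfrac12,\tfrac12,0),\qquad\nu_2=-\nu_3=(0,0,\tfrac12,0,0).
\]
Changing one sign in $\nu_0$ or $\nu_5$ gives a weight of $S$.
\begin{itemize}
\item Changing the first sign of $\nu_0$ gives a weight that is $0$-, $1$- and $2$-tight.
\item Changing the third sign of $\nu_5$ gives a weight that is $2$- and $5$-tight.
\item Changing the last sign of $\nu_5$ gives a weight that is $3$-, $4$- and $5$-tight.
\end{itemize}
Hence all $\zeta_i$ equal $1$.

So $g$ is a point of the intersection in \eqref{disp:split}. This intersection is a reduced scheme mapping to the special fiber of $N_I$. By Proposition \ref{st:top} it therefore maps into $M_I^\loc$. This proves the claim. \qed

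\section{The non-flat cases}\label{s:nonflat}

\subsection{Reduction to five examples}
By Theorem A we may assume that $\{0,n\}\subset I$. By Lemma \ref{st:retract}, the case $n\ge6$ reduces to $n=6$.

Let $n=5$, and put $J=I\smallsetminus\{0,5\}$. If $J$ is contained in $\{1,3\}$, $\{2,3\}$ or $\{2,4\}$, then deleting plane $1$, $3$ or $5$ respectively gives $\{0,4\}$ or $\{0,2,4\}$. The only other sets $J$ not listed in Theorem B are $\{1,4\}$, $\{2,3,4\}$ and the mirror image $\{1,2,3\}$.

It therefore remains to treat
\begin{itemize}
\item $n=4$, with $I=\{0,2,4\}$ or $\{0,4\}$;
\item $n=5$, with $I=\{0,2,3,4,5\}$ or $\{0,1,4,5\}$; and
\item $n=6$, with any $I\supset\{0,6\}$.
\end{itemize}
In each case we exhibit a point of $M_I^\spin$, over a $k$-algebra, that does not lie in the closure of the generic fiber. Over a $k$-algebra, the map $\Lambda_{i-1}\to\Lambda_i$ simply kills $e_i$.

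\subsection{A missing equation at one lattice}
Let $n=4$ and $R=k[x,y]/(x^2,y^2)$. Put
\[
 v_1=f_1+xe_3+ye_4,\qquad v_3=f_3+x(e_1+f_1),\qquad v_4=f_4+y(e_1+f_1),
\]
\[
 \F_0=\langle e_1,e_2,e_3,e_4\rangle,\qquad\F_2=\langle e_3,e_4,v_3,v_4\rangle,\qquad\F_4=\langle v_1,f_2,v_3,v_4\rangle.
\]
These form a chain. The modules $\F_0$ and $\F_4$ are Lagrangians of sign $+$, and $\F_2\to A_2$ factors through a line. By Lemma \ref{st:easy} we have a point of $M^+_{\{0,2,4\}}$.

Consider the chart where $\F_2$ is the graph of $X\colon B_2\to A_2$. Write $(p_1,p_2,p_3,p_4)$ and $(p'_1,p'_2,p'_3,p'_4)$ for the coordinates of $Xf_3$ and $Xf_4$ in the basis $e_1,e_2,f_2,f_1$. On the generic fiber these two vectors span a Lagrangian of $A_2$, whose sign is constant. According to this sign, one of the functions
\[
 p_1p_4'+p_2p_3',\qquad p_1p_4'+p_3p_2'
\]
vanishes on the generic fiber, and hence on $M^{+,\loc}_{\{2\}}$. At our point both equal $xy\ne0$.

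For $n=5$, take the modules
\begin{gather*}
 \F_0\oplus\langle f_5\rangle,\qquad\F_2\oplus\langle f_5\rangle,\qquad\langle e_4,v_3,v_4,e_5,f_5\rangle,\\
 \langle f_2,v_3,v_4,e_5,f_5\rangle,\qquad\F_4\oplus\langle f_5\rangle
\end{gather*}
at the indices $0,2,3,4,5$ respectively. By Lemma \ref{st:easy} they form a point of $M^-_{\{0,2,3,4,5\}}$. The retraction $r_{f_5}$ takes its member of index $2$ to $\F_2$. So this point is not in the closure of the generic fiber.

\subsection{A missing equation between the two ends}\label{ss:ends}
Let $n=4$ and $I=\{0,4\}$. Consider the chart of $M_I^+$ in which $\F_0$ is the graph of $Y\colon\langle e_a\rangle_a\to\langle f_a\rangle_a$ and $\F_4$ is the graph of $Z\colon\langle f_a\rangle_a\to\langle e_a\rangle_a$. Its equations say that $Y$ and $Z$ are alternating and that $ZY=\pi$. Taking the trace and dividing by $2$, we see that
\begin{equation}\label{disp:half}
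 \sum_{a<b}Y_{ab}Z_{ab}=-2\pi
\end{equation}
on $\mathbf M_I^+$, and hence on $M_I^{+,\loc}$.

From now on $a$ ranges over $\{2,3\}$, we write $\bar a=5-a$, and
\[
 R=k[s_2,s_3,t_2,t_3,y,z]/(s_a^2,\ t_a^2,\ ys_a,\ zt_a,\ yz-s_2s_3t_2t_3).
\]
The element $\epsilon=yz$ is nonzero in $R$, because the sum of the coefficients of $yz$ and $s_2s_3t_2t_3$ is a linear form vanishing on the ideal. Put $\rho=s_2t_2+s_3t_3$, so that $\rho^2=\rho y=\rho z=0$. Define alternating matrices by
\begin{equation}\label{disp:YZ}
 Y_{23}=y,\quad Y_{a4}=t_a,\qquad Z_{23}=z,\quad Z_{a4}=\rho s_a,
\end{equation}
with first row and column zero. Then $ZY=0$, but the sum in \eqref{disp:half} is $3\epsilon\ne0$. So $M^+_{\{0,4\}}$ is not flat.

For $n=5$, let $\Gamma_Y$ and $\Gamma_Z$ be the graphs of the matrices \eqref{disp:YZ} inside the planes $2,3,4$. Take the modules
\[
 \Gamma_Y\oplus\langle e_1,f_5\rangle,\quad\Gamma_Y\oplus\langle e_5,f_5\rangle,\quad
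 \Gamma_Z\oplus\langle e_5,f_5\rangle,\quad\Gamma_Z\oplus\langle f_1,f_5\rangle
\]
at the indices $0,1,4,5$. By Lemma \ref{st:easy} they form a point of $M^-_{\{0,1,4,5\}}$. The retraction $r_{f_5}$ takes its image in $M^-_{\{0,5\}}$ to the point just considered. So $M^-_{\{0,1,4,5\}}$ is not flat.

\subsection{Completion of the proof of Theorem B}
We construct a point of the Iwahori model $M^+$ for $n=6$ whose image in $M^+_{\{0,6\}}$ does not lie in $M^{+,\loc}_{\{0,6\}}$. This handles every $I\supset\{0,6\}$. We first build a complete chain for $n=4$ whose two ends have opposite signs, and then correct the sign with two more planes.

Over the ring $R$ of \S\ref{ss:ends}, put $\mathbf s=s_2e_2+s_3e_3$ and $\mathbf t=t_2f_2+t_3f_3$, and
\begin{gather*}
 \xi_a=e_a+t_a(e_4+f_4+\mathbf t)+yf_{\bar a},\qquad
 \eta_a=f_a+s_a(e_1+f_1+\mathbf s)+ze_{\bar a},\\
 \alpha=e_1+\mathbf s+\rho e_4,\qquad\beta=e_4+\mathbf t+\rho f_1,\qquad\beta'=f_4+\mathbf t+\rho e_1.
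\end{gather*}
For $0\le i\le4$, let $\G_i$ be spanned by the terms $i+1,\dots,i+4$ of the sequence
\[
 \alpha,\ \xi_2,\ \xi_3,\ \beta,\ \beta',\ \eta_3,\ \eta_2,\ \alpha.
\]

\subsubsection*{The $\G_i$ form a chain}
The three generators common to $\G_{i-1}$ and $\G_i$ do not involve $e_i$. The remaining generator of $\G_{i-1}$ maps into $\G_i$ because
\begin{align*}
 \alpha-e_1&=s_2\xi_2+s_3\xi_3+\rho\beta',\\
 \xi_a-e_a&=t_a(\beta+\beta')+(t_2t_3+y)\eta_{\bar a},\\
 \beta-e_4&=t_2\eta_2+t_3\eta_3+\rho\alpha.
\end{align*}

\subsubsection*{The signs are $+$ at $0,1$ and $-$ at $3,4$}
Direct evaluation of $q$ and $(\,,)$ on the generators shows that $\G_0$ and $\G_4$ are Lagrangian. It also shows that $\xi_2,\xi_3$ together with either $e_4+\mathbf t$ or $f_4+\mathbf t$ span a Lagrangian of $B_1$, and that $\eta_2,\eta_3$ together with either $e_1+\mathbf s$ or $f_1+\mathbf s$ span a Lagrangian of $A_3$. The signs are found by setting the variables to $0$. In particular $\G_0$ has sign $+$ and $\G_4$ has sign $-$.

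Since $\rho^2=0$, the lines $\bigwedge^4\G_1$ and $\bigwedge^4\G_3$ are generated by
\begin{gather*}
 \xi_2\wedge\xi_3\wedge\bigl[(e_4+\mathbf t)\wedge(f_4+\mathbf t)+\rho\,(e_4+\mathbf t)\wedge e_1+\rho\,f_1\wedge(f_4+\mathbf t)\bigr],\\
 \eta_2\wedge\eta_3\wedge\bigl[e_4\wedge f_4+\rho\,(e_1+\mathbf s)\wedge f_4+\rho\,e_4\wedge(f_1+\mathbf s)\bigr].
\end{gather*}
For the second formula, add $t_2\eta_2+t_3\eta_3$ to both $\beta$ and $\beta'$. In each formula the first term lies in both spin modules, by Lemma \ref{st:easy}(ii). Each of the other terms is a multiple of the Pl\"ucker vector of a module $\iota_v(\F')$, with $\F'$ one of the Lagrangians just listed. The resulting sign is $+$ in the first formula and $-$ in the second. So $\bigwedge^4\G_1\subset W_1^+\otimes R$ and $\bigwedge^4\G_3\subset W_3^-\otimes R$.

\subsubsection*{The minors of size $i+1$ of $\G_i\to A_i$ vanish for $i=1,2,3$}
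For $i=1,3$ this is visible in the two formulas above. For $i=2$, the generators project to
\[
 (t_2t_3+y)f_2,\qquad t_2f_2+\rho f_1,\qquad t_2f_2+\rho e_1,\qquad s_3(e_1+f_1)+(s_2s_3+z)e_2.
\]
Every term of a $3\times3$ minor therefore lies in the ideal $(\rho^2)+\rho\,(t_2,y)(s_3,z)$, which is zero.

\subsubsection*{The ends give the point \eqref{disp:YZ}}
Apply $r_{e_1}$ to the pair $(\G_0,\G_4)$. The image of $\G_0$ contains $e_4+\mathbf t$ and the vectors
\[
 \xi_a+t_a(e_4+\mathbf t)=e_a+yf_{\bar a}+t_af_4,
\]
so it is $\Gamma_Y$. Modulo $f_1$ we have
\[
 \eta_a+s_a\alpha\equiv f_a+ze_{\bar a}+\rho s_ae_4,\qquad\beta'+\rho\alpha=f_4+\mathbf t+\rho\mathbf s,
\]
so the image of $\G_4$ is $\Gamma_Z$.

\subsubsection*{Passage to $n=6$}
Adjoin two planes $1'$ and $3'$, and order the six planes as $1,1',2,3,3',4$. Put
\[
 \F_j=\begin{cases}
  \G_j\oplus\langle e_{1'},e_{3'}\rangle,&j=0,1;\\
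  \G_{j-1}\oplus\langle e_{3'},f_{3'}\rangle,&j=2,3,4;\\
  \G_{j-2}\oplus\langle e_{1'},f_{3'}\rangle,&j=5,6.
 \end{cases}
\]
This is a chain. The spin condition of sign $+$ holds at $j=0,1,5,6$ by the computation of signs above and the proof of Lemma \ref{st:retract}. It holds at $j=2,3,4$ by the vanishing of minors and Lemma \ref{st:easy}(ii). So $\F$ is a point of the Iwahori model $M^+$.

The retractions $r_{e_1}$ and $r_{e_{1'}}$ take $(\F_0,\F_6)$ to $(\Gamma_Y\oplus\langle e_{3'}\rangle,\ \Gamma_Z\oplus\langle f_{3'}\rangle)$, which violates \eqref{disp:half}. Hence $(\F_0,\F_6)$ does not lie in $M^{+,\loc}_{\{0,6\}}$. This completes the proof of Theorem B. \qed

\end{document}
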